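\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=3cm, right=3cm, top=3cm, bottom=3.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\K}{\mathcal{K}}
\newcommand{\step}[2]{\medskip\noindent #1.\ \underline{#2}\par\nopagebreak\smallskip}
\newcommand{\claim}[1]{\medskip\noindent\underline{{\it Claim} #1}\par\nopagebreak}

\begin{document}

\title{\bf DENSITY ESTIMATES FOR VECTOR MINIMIZERS:\\ DEGENERATE WELLS AND A COUNTEREXAMPLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Caffarelli-C\'ordoba density estimate for vector minimizers at every well of finite order of a smooth potential and at every radially monotone well. In the scalar case we prove it at every isolated zero of a continuous potential. Smooth counterexamples show that, for systems, finite order cannot be replaced by any weaker lower bound.
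\end{abstract}

\section{Introduction}
We study bounded solutions of
\begin{equation}\label{system}
\Delta u-W_u(u)=0,\quad u:D\to\R^m,
\end{equation}
where $D\subset\R^n$ is open, $n\geq2$ and $W\geq0$. The solutions are assumed to be {\it minimal}: on every $\Omega\Subset D$ they minimize
\[
J_\Omega(u)=\int_\Omega\Big(\frac12|\nabla u|^2+W(u)\Big)dx
\]
subject to their own boundary values. This notion only requires $W$ to be continuous, and we use it in that generality. Our standing hypothesis is
\begin{equation}\label{key}
a\ \text{ is an isolated point of }\ \{W=0\}.
\end{equation}
For $0<\lambda<\mathrm{dist}(a,\{W=0\}\setminus\{a\})$ put $V_R=\Ln(B_R(x_0)\cap\{|u-a|>\lambda\})$. The {\it density estimate} is the implication
\begin{equation}\label{density}
V_1\geq\mu_0>0\quad\Longrightarrow\quad V_R\geq CR^n,\ \text{ for }R\geq1,\ B_R(x_0)\Subset D.
\end{equation}

Caffarelli and C\'ordoba \cite{cc} proved (\ref{density}) for $m=1$. Alikakos and Fusco \cite{af} extended it to systems under one of two conditions: the radial derivative of $W$ is at least $c|u-a|^{\alpha-1}$ with $0<\alpha<2$, or $W_{uu}(a)$ is positive definite. Degenerate wells, $W\sim|u-a|^\alpha$ with $\alpha>2$, have since been treated in the scalar case. Dipierro, Farina and Valdinoci \cite{dfv} covered the range $2\alpha/(\alpha-2)>n$. Savin and Zhang \cite{sz} reached all $\alpha$, assuming two-sided power bounds on $W$ and $W'$; see also Zhang \cite{z}. These three papers also deal with $p$-energies, which we do not consider. We know of no density estimate for systems at a degenerate well. There are, however, Liouville theorems for potentials with one zero. They are due to Fusco \cite{fu}, under radial convexity, and to Sourdis \cite{so}, whose results cover radially increasing wells when $n=2$ and $C^{1,1}$ potentials when $m=1$.

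It is natural to ask whether (\ref{key}) alone implies (\ref{density}). We show that it does for $m=1$, that it does not for any $m\geq2$, and we find the exact lower bound on a smooth $W$ that is needed.

\begin{theoremA}
Let $W\geq0$ be continuous and satisfy {\rm(\ref{key})}, and let $u$ be bounded and minimal. Then {\rm(\ref{density})} holds, with $C=C(n,W,\mu_0,\lambda,\|u\|_{L^\infty})$, in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $m=1$;
\item[\rm(b)] $W(a+tz)\leq KW(a+z)$ for some $K$, all $t\in[0,1]$ and all small $|z|$;
\item[\rm(c)] near $a$, $W$ is $C^k$ and $W(z)\geq c|z-a|^k$, for some integer $k\geq2$ and some $c>0$;
\item[\rm(d)] $W$ is real analytic near $a$.
\end{enumerate}
For large $R$ the constant can be taken independent of $\mu_0$ and $\lambda$.
\end{theoremA}

Case (b) contains the hypotheses of \cite{af}, every $W\sim|z-a|^\alpha$ with $\alpha>0$, and flat wells such as $e^{-1/|z-a|}$. Cases (c) and (d) allow wells with curved valleys, such as $(z_2-z_1^2)^2+z_1^6$, for which (b) fails.

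The proof does not use the barriers of \cite{cc,af}. A small value of $V_R/R^n$ is first propagated down to a fixed scale, which requires nothing beyond (\ref{key}). A Lipschitz contraction of the well then improves the energy bound $O(R^{n-1})$ to $o(R^{n-2})$, and the weak monotonicity formula (see \cite{a}) concludes. In cases (c) and (d) the contraction comes from a theorem of G.~Valette in subanalytic geometry \cite{v}. Playing an improved energy bound against a monotonicity formula is an idea found in \cite{so}, where the bound is $o(R^{n-1})$ and the formula rests on Modica's inequality.

Two applications of Theorem A in \cite{af} carry over to all these potentials.
\begin{enumerate}
\item\underline{Liouville Theorem}

If $a$ is the only zero of $W$, every bounded minimal $u:\R^n\to\R^m$ equals $a$.
\item\underline{Lower Bound}

If $W$ has finitely many zeros, every nonconstant bounded minimal $u:\R^n\to\R^m$ satisfies $J_{B_R}(u)\geq cR^{n-1}$ for large $R$.
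\end{enumerate}

The second theorem goes in the opposite direction. We call $\omega:(0,1)\to(0,\infty)$ {\it flat} if $\omega(r)=O(r^k)$ as $r\to0$ for every $k$.

\begin{theoremB}
Let $n,m\geq2$ and let $\omega$ be nondecreasing and flat. There is a $C^\infty$ potential with a single zero $a$, with $W(z)\geq\omega(|z-a|)$ near $a$, that admits a nonconstant bounded minimal $u:\R^n\to\R^m$. The density estimate fails for $u$.
\end{theoremB}

The potential nearly vanishes on a sequence of closed curves that shrink to $a$ while their lengths grow. Each curve has a short chord, which runs along the preceding curve. A vortex costs the square of the length of its loop, so a vortex on one curve gains by splitting in two along the chord. This creates vortices on the preceding curve, and the cascade ends far from $a$. The splitting rule is known from Ginzburg-Landau theory with a general vacuum manifold (Monteil, Rodiac and Van Schaftingen \cite{mrv}). Our lower bounds use the ball construction of Jerrard \cite{j} and Sandier \cite{sa}.

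Theorems A and B together give a sharp criterion.
\begin{enumerate}
\item[3.]\underline{The Optimal Lower Bound on $W$}

Let $n,m\geq2$ and let $\omega>0$ be nondecreasing. The density estimate holds for all $C^\infty$ potentials with $W(z)\geq\omega(|z-a|)$ near the zero $a$ if and only if $\omega$ is not flat.
\end{enumerate}
We do not characterize the individual flat wells for which (\ref{density}) holds. Part I contains Theorem A and the first two applications, Part II contains Theorem B and the third.

\bigskip
\centerline{\underline{\bf PART I}}
\section{Theorem A}
\subsection{Hypotheses and Statement}
\begin{description}
\item[(HA)] $W:\R^m\to[0,\infty)$ is continuous, $W(a)=0$, and $d_0=\mathrm{dist}(a,\{W=0\}\setminus\{a\})\in(0,\infty]$.
\item[(HB)] $u\in W^{1,2}_{\rm loc}(D;\R^m)$, $|u-a|\leq M$, and $J_\Omega(u)\leq J_\Omega(u+v)$ for all open $\Omega\Subset D$ and all $v\in W^{1,2}_0(\Omega;\R^m)$.
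\item[(HC)] There are $\lambda_0\in(0,d_0)$, $K\geq1$ and maps $\Phi_t:\{|z-a|\leq\lambda_0\}\to\R^m$, $t\in[0,1]$, such that $\Phi_0\equiv a$, $\Phi_1=\mathrm{id}$ and
\begin{align}
&|\Phi_t(z)-\Phi_s(z')|\leq K\big(|z-z'|+|t-s|\,|z-a|\big),\label{lip}\\
&W(\Phi_t(z))\leq KW(z).\label{dec}
\end{align}
\end{description}

\begin{theoremA}
Assume {\rm(HA)} and {\rm(HB)}, and either $m=1$ or {\rm(HC)}. There is $c_0=c_0(n,W,M)>0$ with the following property. For all $\lambda\in(0,d_0)$ and $\mu_0>0$ there is $R_0=R_0(n,W,M,\lambda,\mu_0)\geq1$ such that
\begin{equation}\label{hyp}
\Ln(B_1(x_0)\cap\{|u-a|>\lambda\})\geq\mu_0
\end{equation}
implies
\[
\Ln(B_R(x_0)\cap\{|u-a|>\lambda\})\geq c_0R^n,\quad\text{for }R\geq R_0,\ B_R(x_0)\Subset D.
\]
In particular {\rm(\ref{density})} holds with $C=\min\{c_0,\mu_0R_0^{-n}\}$.
\end{theoremA}

The version stated in the Introduction follows from this and the next result.

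\begin{proposition}\label{cases}
Under {\rm(HA)}, each of the conditions {\rm(b), (c), (d)} implies {\rm(HC)}.
\end{proposition}

\subsection{The Proof of Theorem A}
We take $a=0$ and $x_0=0$. If $m=1$ we fix any $\lambda_0\in(0,d_0)$; otherwise $\lambda_0$ is the number in (HC). Constants depend only on $n$, $W$, $M$ and these fixed data, unless a further dependence is displayed. We write
\[
J(x,r)=J_{B_r(x)}(u),\qquad V(x,r)=\Ln(B_r(x)\cap\{|u|>\lambda_0\}),
\]
and omit $x$ when $x=0$. Steps 1 and 2 use only (HA) and (HB).

\step{1}{The Cut-off Inequality and the Energy Bound}
Let $\Psi_t$, $t\in[0,1]$, be maps from $\{|z|\leq M\}$ to $\R^m$ that satisfy $\Psi_0\equiv0$, $\Psi_1=\mathrm{id}$ and (\ref{lip}). Set $W^*(z)=\max_tW(\Psi_t(z))$. Given $B_{2r}\Subset D$, divide $B_{2r}\setminus B_r$ into $N$ shells of thickness $r/N$. For one such shell $S$, let $\zeta$ be the radial function that is $0$ in the ball enclosed by $S$, is $1$ beyond $S$, and is affine in $|x|$ on $S$. Comparing $u$ with $\Psi_{\zeta}(u)$ gives
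\[
J(r)\leq C\int_S\Big(|\nabla u|^2+\frac{N^2}{r^2}|u|^2+W^*(u)\Big)dx.
\]
We average over the shells and obtain
\begin{equation}\label{cut}
J(r)\leq\frac CN\int_{B_{2r}}\Big(|\nabla u|^2+\frac{N^2}{r^2}|u|^2+W^*(u)\Big)dx.
\end{equation}
For $r\geq1$, the choice $\Psi_t(z)=tz$, $N=\lceil r\rceil$ yields
\begin{equation}\label{cut1}
J(r)\leq\frac Cr\Big(J(2r)+\int_{B_{2r}}\eta(|u|)\,dx\Big),\qquad\eta(s)=s^2+\max_{|z|\leq s}W(z).
\end{equation}
The same inequalities hold around any center.

\begin{lemma}\label{energy}
Let $r\geq1$, $B_{4r}(x)\Subset D$ and $0<\delta<\delta'<d_0$. Then
\begin{equation}\label{basic}
J(x,r)\leq Cr^{n-1},\qquad\Ln(B_r(x)\cap\{\delta<|u|\leq\delta'\})\leq C(\delta,\delta')r^{n-1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $h$ be harmonic in a ball $B\Subset D$ and equal to $u$ on $\partial B$. Then $|h|\leq M$, and minimality gives
\begin{equation}\label{harm}
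\int_B|\nabla(u-h)|^2dx=\int_B(|\nabla u|^2-|\nabla h|^2)\,dx\leq2\int_BW(h)\,dx\leq C\Ln(B).
\end{equation}
Take $B=B_{4r}(x)$. Since $|\nabla h|\leq C/r$ in $B_{2r}(x)$, we get $J(x,2r)\leq Cr^n$, and (\ref{cut1}) gives the first bound. The second follows because $W$ has a positive minimum on $\{\delta\leq|z|\leq\delta'\}$.
\end{proof}

We also need the weak monotonicity formula:
\begin{equation}\label{mono}
F(r)=r^{2-n}J(r)\ \text{ is nondecreasing.}
\end{equation}
This is trivial for $n=2$. For $n\geq3$, comparison with $u(rx/|x|)$ in $B_r$ gives $J(r)\leq\frac r{n-2}J'(r)$ for a.e.\ $r$, which is (\ref{mono}).

\step{2}{Propagation to a Fixed Scale}
\begin{lemma}\label{prop}
There are $\epsilon>0$ and $\ell\geq1$ such that the following holds. If $r\geq\ell$, $B_{8r}(x)\Subset D$ and $V(x,8r)\leq\epsilon(8r)^n$, then $V(x,r)\leq\epsilon r^n$, and $|u|\leq\lambda_0/2$ on at least half of $B_r(x)$.
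\end{lemma}
\begin{proof}
In this proof $C$ does not depend on $\epsilon$. Choose $\delta<\lambda_0$ with $\eta(\delta)\leq\epsilon$. Split $B_{2r}(x)$ into the sets where $|u|\leq\delta$, $\delta<|u|\leq\lambda_0$ and $|u|>\lambda_0$. By (\ref{basic}),
\[
\int_{B_{2r}(x)}\eta(|u|)\leq C\epsilon r^n+C(\delta)r^{n-1},\qquad J(x,2r)\leq Cr^{n-1}.
\]
So (\ref{cut1}) gives $J(x,r)\leq C\epsilon r^{n-1}$ for $r\geq\ell$, if $\ell=\ell(\epsilon)$ is large. Also
\[
\Ln(B_r(x)\cap\{|u|>\lambda_0/2\})\leq8^n\epsilon r^n+Cr^{n-1}\leq\tfrac12\Ln(B_r)
\]
for $\epsilon$ small and $\ell$ large. Thus $f=\min\{(|u|-\lambda_0/2)^+,\lambda_0/2\}$ vanishes on half of $B_r(x)$. Since $W\geq c$ on $\{\lambda_0/2\leq|z|\leq\lambda_0\}$, we have $|\nabla f|\leq C(\frac12|\nabla u|^2+W(u))$. The Sobolev-Poincar\'e inequality gives
\[
V(x,r)\leq C\Big(\int_{B_r(x)}|\nabla f|\Big)^{\frac n{n-1}}\leq C\epsilon^{\frac n{n-1}}r^n\leq\epsilon r^n,
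\]
provided $\epsilon$ is small.
\end{proof}

From here to the end of Step 4 we assume that $R$ is large and that
\begin{equation}\label{small}
B_R\Subset D,\qquad V(R)\leq\epsilon(R/16)^n.
\end{equation}
Our aim is to prove, for every $\lambda>0$, that
\begin{equation}\label{goal}
\Ln(B_1\cap\{|u|>\lambda\})\leq\kappa(\lambda,R),\qquad\lim_{R\to\infty}\kappa(\lambda,R)=0,
\end{equation}
with $\kappa$ independent of $u$.

Choose $j\geq1$ with $R/16<8^j\ell\leq R/2$. For $x\in B_{R/2}$ we have $V(x,8^j\ell)\leq\epsilon(8^j\ell)^n$. Applying Lemma \ref{prop} $j$ times, we see that $|u|\leq\lambda_0/2$ on half of $B_\ell(x)$. Let $f\in W^{1,2}(B_R)$ vanish on $\{|u|\leq\lambda_0/2\}$. The Poincar\'e inequality gives $\int_{B_\ell(x)}f^2\leq C\int_{B_\ell(x)}|\nabla f|^2$. We integrate this over $x\in B_r$ and obtain
\begin{equation}\label{poinc}
\int_{B_r}f^2dx\leq C_1\int_{B_{r+\ell}}|\nabla f|^2dx,\quad\text{for }\ell\leq r\leq R/2.
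\end{equation}
For $f=(|u|-\lambda_0/2)^+$ this shows that the volume is controlled {\it linearly} by the energy:
\begin{equation}\label{linear}
V(r)\leq CJ(2r),\quad\text{for }\ell\leq r\leq R/2.
\end{equation}

\step{3}{The case of (HC)}
Let $\pi$ be the nearest point projection onto $\{|z|\leq\lambda_0\}$, and set $\Psi_t(z)=\Phi_t(\pi z)+t(z-\pi z)$. These maps satisfy (\ref{lip}) with a larger constant. By (\ref{dec}),
\[
W^*(z)\leq KW(z)+C\chi_{\{|z|>\lambda_0\}}.
\]
Let $\ell\leq r\leq R/16$. From (\ref{cut}) and (\ref{linear}) we get
\begin{equation}\label{cacc}
J(r)\leq\frac CNJ(4r)+\frac{CN}{r^2}\int_{B_{2r}}|u|^2dx.
\end{equation}
By (\ref{linear}) and (\ref{basic}) we have $V(2r)\leq Cr^{n-1}$. Using (\ref{basic}) once more,
\[
r^{-n}\int_{B_{2r}}|u|^2dx\leq\sigma(r):=C\inf_{0<\delta<\lambda_0}\Big(\delta^2+\frac{C(\delta)}r\Big).
\]
The function $\sigma$ is nonincreasing and tends to $0$ at infinity. If we fix $N$ large, (\ref{cacc}) becomes
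\[
F(r)\leq\frac1{16}F(4r)+C\sigma(r).
\]
Let $r_j=4^{-j-1}R$. By (\ref{basic}), $F(r_0)\leq CR$. Iterating, as long as $r_j\geq\ell$,
\[
F(r_j)\leq C16^{-j}R+C\sigma(r_j)\leq C\Big(\frac{r_j^2}R+\sigma(r_j)\Big).
\]
Choose $j$ with $R^{1/4}\leq r_j<4R^{1/4}$. Then (\ref{mono}) gives
\[
J(2\ell)\leq C\big(R^{-1/2}+\sigma(R^{1/4})\big).
\]
The left side of (\ref{goal}) is at most $V(\ell)+C(\lambda)J(\ell)\leq C(\lambda)J(2\ell)$. This proves (\ref{goal}).

\step{4}{The case $m=1$}
Here we truncate at levels where $W$ is minimal, as is done in \cite{so} for $n=2$, and average over shells as in \cite{z}. It suffices to estimate $\{u>\lambda\}$, since $\{u<-\lambda\}$ is treated symmetrically. Put
\[
A(k,r)=\Ln(B_r\cap\{u>k\}),\qquad\gamma=\lambda_0^2/(16C_1).
\]
A minimum point of $W$ on $[\delta,\lambda_0]$ tends to $0$ as $\delta\to0$. Hence there are levels $0<k_0<\dots<k_{n+1}<\min\{\lambda,\lambda_0/2\}$ such that
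\[
W(k_j)=\min_{[k_j,\lambda_0]}W,\qquad W(k_0)<\dots<W(k_{n+1})\leq\gamma.
\]
Let $k=k_j$, $k'=k_{j+1}$ and $2\ell\leq r\leq R/2$. Compare $u$ with $\min\{u,k+M\zeta\}$, where $\zeta=\min\{(|x|-r)^+,1\}$. The two functions differ only in $B_{r+1}\cap\{u>k\}$, and the second equals $k$ on $B_r\cap\{u>k\}$. Therefore
\begin{equation}\label{trunc}
\int_{B_r\cap\{u>k\}}\Big(\frac12|\nabla u|^2+W(u)-W(k)\Big)dx\leq C\big(A(k,r+1)-A(k,r)\big).
\end{equation}
By (\ref{poinc}) with $f=(u-\lambda_0/2)^+$, the gradient term is at least $2\gamma A(\lambda_0,r-\ell)$. Set $\tau=W(k')-W(k)\in(0,\gamma]$. The difference $W(u)-W(k)$ is at least $0$ on $\{k<u\leq k'\}$, at least $\tau$ on $\{k'<u\leq\lambda_0\}$, and at least $-\gamma$ on $\{u>\lambda_0\}$. So the left side of (\ref{trunc}) is at least
\[
\tau A(k',r-\ell)-\gamma\big(A(k,r)-A(k,r-\ell)\big).
\]
With $s=r-\ell$ we obtain
\[
\tau A(k',s)\leq C\big(A(k,s+2\ell)-A(k,s)\big).
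\]
For $2\ell\leq\rho\leq R/4$, sum this over $s=\rho+2\ell i$, $0\leq i<\lfloor\rho/2\ell\rfloor$. The result is
\[
A(k_{j+1},\rho)\leq\frac{C(\lambda)}\rho A(k_j,2\rho).
\]
We apply this $n+1$ times, starting from $A(k_0,R/2)\leq CR^n$, and get $A(k_{n+1},2^{-n-2}R)\leq C(\lambda)/R$. This proves (\ref{goal}).

\step{5}{Conclusion}
Set $c_0=\frac12\epsilon\,64^{-n}$, and suppose that $\Ln(B_R\cap\{|u|>\lambda\})<c_0R^n$. By (\ref{basic}),
\[
V(R/4)\leq c_0R^n+C(\lambda)R^{n-1}\leq\epsilon(R/64)^n
\]
for $R$ large. Thus (\ref{small}) holds with $R/4$ in place of $R$. Now (\ref{goal}) contradicts (\ref{hyp}) as soon as $\kappa(\lambda,R/4)<\mu_0$. This proves Theorem A.\qed

\subsection{The Proof of Proposition \ref{cases}}
Take $a=0$. In case (b) we use $\Phi_t(z)=tz$. Case (d) reduces to (c), because the {\L}ojasiewicz inequality \cite{bm} gives $W(z)\geq c|z|^k$ near an isolated zero of a nonnegative analytic function. For (c) we use the Lipschitz conic structure theorem (\cite[Theorem 3.4.1]{v}; we quote it from \cite{vv}).

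\smallskip
{\it Let $X\subset\R^N$ be subanalytic and $0\in X$. For every small $\varepsilon>0$ there is a Lipschitz homeomorphism $H$, from the cone with vertex $0$ over $X\cap\partial B_\varepsilon$ onto $X\cap\overline B_\varepsilon$, such that $|H(y)|=|y|$ and the maps $r_t(y)=H(tH^{-1}(y))$, $t\in[0,1]$, are $Ct$-Lipschitz.}

\smallskip\noindent
Note that $|r_t(y)|=t|y|$, and that $|r_t(y)-r_s(y)|\leq C|t-s||y|$ since $H$ is Lipschitz.

Let $P$ be the Taylor polynomial of $W$ of degree $k$ at $0$. Then $W-P=o(|z|^k)$, so $\frac12W\leq P\leq2W$ near $0$. Apply the theorem to the algebraic set
\[
X=\{(z,0):z\in\R^m\}\cup\{(z,P(z)):z\in\R^m\}\subset\R^{m+1}.
\]
In $\overline B_\varepsilon$ its two sheets meet only at the origin. For $y\neq0$ the path $r_t(y)$, $0<t\leq1$, avoids the origin, so it stays in the sheet of $y$. For small $|z|$ we can therefore write
\[
r_t(z,P(z))=\big(\Phi_t(z),P(\Phi_t(z))\big).
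\]
The maps $\Phi_t$ satisfy $\Phi_0\equiv0$, $\Phi_1=\mathrm{id}$ and (\ref{lip}). The last coordinate of $r_t(z,0)$ is zero, hence
\[
P(\Phi_t(z))\leq|r_t(z,P(z))-r_t(z,0)|\leq CP(z).
\]
This gives (\ref{dec}).\qed

\section{Pointwise Estimates and the Liouville Theorem}
\begin{theorem}\label{point}
Under the hypotheses of Theorem A, suppose that $u$ stays at distance at least $d_1>0$ from $\{W=0\}\setminus\{a\}$. For every $\lambda>0$ there is $R(\lambda)$, depending also on $n,W,M,d_1$, such that
\[
B_{R(\lambda)}(x_0)\subset D\quad\Longrightarrow\quad|u(x_0)-a|<\lambda.
\]
In particular, $u\equiv a$ if $D=\R^n$.
\end{theorem}
\begin{proof}
Estimate (\ref{harm}) holds on all small balls. By Campanato's iteration \cite[Chapter III]{g}, $u$ is H\"older continuous, with a bound on $B_1(x_0)$ that depends only on $n,W,M$ when $B_4(x_0)\subset D$. We may assume $\lambda<d_0$. If $|u(x_0)-a|\geq\lambda$, then (\ref{hyp}) holds at the level $\lambda/2$ with $\mu_0=\mu_0(\lambda)$. On $\{|u-a|>\lambda/2\}$ we have $W(u)\geq c(\lambda,d_1)>0$. Theorem A and (\ref{basic}) give
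\[
c(\lambda,d_1)\,c_0R^n\leq CR^{n-1},\quad\text{for }R\geq R_0,\ B_{4R}(x_0)\Subset D.
\]
This bounds $R$.
\end{proof}

\section{The Lower Bound on the Energy}
\begin{proposition}
Let $W\geq0$ be continuous with $\{W=0\}=\{a_1,\dots,a_N\}$. Assume that $m=1$ or that {\rm(HC)} holds at each $a_j$. If $u:\R^n\to\R^m$ is bounded, minimal and nonconstant, then $J_{B_R}(u)\geq cR^{n-1}$ for all large $R$, where $c=c(n,W,\|u\|_{L^\infty})>0$.
\end{proposition}
\begin{proof}
By Theorem \ref{point} we have $N\geq2$. Let $\lambda=\frac13\min_{i\neq j}|a_i-a_j|$. Since $u\not\equiv a_j$, (\ref{hyp}) holds for $a_j$ at some point and at some level $\lambda_j\leq\lambda$. Theorem A and (\ref{basic}) give, for all $j$ and all large $R$,
\[
\Ln(B_R\cap\{|u-a_j|>\lambda\})\geq\tfrac12c_0R^n.
\]
Since $\int_{B_R}W(u)\leq CR^{n-1}$, for each large $R$ there is $j$ such that $|u-a_j|\leq\lambda/2$ on a fraction at least $1/(2N)$ of $B_R$. Apply the Poincar\'e inequality to $f=\min\{(|u-a_j|-\lambda/2)^+,\lambda/2\}$:
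\[
cR^n\leq\int_{B_R}f\,dx\leq CR\int_{B_R}|\nabla f|\,dx\leq CR\,J_{B_R}(u).\qedhere
\]
\end{proof}

\bigskip
\centerline{\underline{\bf PART II}}
\section{Theorem B}
\subsection{Hypotheses and Statement}
\begin{description}
\item[(ha)] $n,m\geq2$, and $\omega:(0,1)\to(0,\infty)$ is nondecreasing.
\item[(hb)] $\omega$ is flat: $\omega(r)=O(r^k)$ as $r\to0$, for every $k$.
\end{description}

\begin{theoremB}
Assume {\rm(ha)} and {\rm(hb)}. There are $a\in\R^m$ and $W\in C^\infty(\R^m;[0,\infty))$ with
\begin{equation}\label{omega}
\{W=0\}=\{a\},\qquad W(z)\geq\omega(|z-a|)\ \text{ for small }|z-a|>0,
\end{equation}
and there is a bounded minimal $u:\R^n\to\R^m$ with $u(0)\neq a$. For $0<\lambda<|u(0)-a|$ and $x_0=0$ we have $V_1>0$, but $V_R\leq CR^{n-1}$ for $R\geq1$.
\end{theoremB}

\begin{theorem}\label{sharp}
Assume {\rm(ha)}. The density estimate holds for all $C^\infty$ potentials $W\geq0$ such that $W(a)=0$ and $W(z)\geq\omega(|z-a|)$ for small $|z-a|>0$ if and only if $\omega$ is not flat.
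\end{theorem}

\subsection{The Proof of Theorem B}
The last sentence of the theorem follows from the others, by Lemma \ref{energy} and the continuity of $u$. It is enough to treat $n=m=2$. Indeed, given a planar example $W,u$ for the function $\omega(2r)$, take the potential $W(z)+|z'|^2$ and the map $(x,x')\mapsto(u(x),0)$, which is minimal by Fubini's theorem.

We identify $\R^2$ with $\mathbb C$. From now on $C$ and $c$ are {\it absolute} constants.

\step{1}{Lattice Graphs}
A {\it graph of mesh} $g\leq1$ is a finite union $G$ of closed edges $I_1\times I_2$ of the square grid with vertices $g\Z^2$; one factor is a point and the other an interval of length $g$. Distances to $G$ are measured in the maximum norm. Let $U(G)$ be the set of points at distance less than $g/200$ from $G$.

Let $b:\R\to\R$ be the continuous function that equals $jg$ on $[jg-g/200,jg+g/200]$, $j\in\Z$, and is affine on the remaining intervals. Put $\Pi(z)=(b(z_1),b(z_2))$. This map has Lipschitz constant $1/0.99$. If $z\in U(G)$, then $\Pi z\in G$ and the segment $[z,\Pi z]$ lies in $U(G)$.

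Fix a smooth nonincreasing $\xi$ with $\xi=1$ on $[0,1/800]$ and $\xi=0$ on $[1/400,\infty)$. Define
\[
\psi_G(z)=\prod_{I_1\times I_2}\Big(1-\xi\big(\mathrm{dist}(z_1,I_1)/g\big)\,\xi\big(\mathrm{dist}(z_2,I_2)/g\big)\Big),
\]
where the product runs over the edges of $G$. Locally at most four factors differ from $1$, so $\psi_G$ is smooth and $\|\psi_G\|_{C^p}\leq C_pg^{-p}$. It takes values in $[0,1]$, vanishes within distance $g/800$ of $G$, and equals $1$ at distance at least $g/400$. Moreover
\begin{equation}\label{psimono}
\psi_G\leq\psi_G(z)\quad\text{on }[z,\Pi z].
\end{equation}
To see this, consider one function $\xi(\mathrm{dist}(z_i,I_i)/g)$. If it is nonzero at $z$, then $b(z_i)\in I_i$, and it does not decrease along the segment.

\step{2}{The Potential}
Let $g_0$ be a small negative power of $2$, let $Q=10^5$, and put $g_k=g_{k-1}^Q$. We construct simple closed polygons $\Gamma_k$ of mesh $g_k$ and length $L_k$, and points $P_k\in g_k\Z^2$ in the interior of $\Gamma_k$. We start with $\Gamma_0=\partial[-1,1]^2$ and $P_0=0$.

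Given $\Gamma_{k-1}$, let $P_k$ be the midpoint of one of its horizontal edges. Let $\Sigma_k$ be the closed square with center $P_k$ and half side $g_{k-1}^2$, and let $S_k$ be the closure of $\Gamma_{k-1}\setminus\Sigma_k$. Join the two ends of the arc $S_k$ by a simple path of mesh $g_k$ in $\Sigma_k$. We require that, apart from its ends, the path lies strictly above $P_k$, and that its length is between $5L_{k-1}$ and $6L_{k-1}$. A comb-shaped path will do. There is room for $g_{k-1}^2/(2g_k)$ teeth, each adding a length between $g_{k-1}^2$ and $2g_{k-1}^2$, and $g_{k-1}^4/g_k\geq100\cdot12^k$ if $g_0$ is small.

Let $\Gamma_k$ be the union of this path and its mirror image in the horizontal line through $P_k$. Put $\Theta_k=\Gamma_k\cup S_k$, a graph of mesh $g_k$. It consists of three arcs with common ends: the two halves of $\Gamma_k$, and the chord $S_k$. We have
\[
8\leq L_k\leq8\cdot12^k,\qquad\mathrm{length}(S_k)\leq L_k/10.
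\]
The points $P_k$ and $P_{k-1}$ belong to $g_k\Z^2\setminus\Theta_k$, so they are not in $U(\Theta_k)$.

\begin{lemma}\label{length}
A Lipschitz loop in $U(\Theta_k)$ with winding number $0$ about $P_{k-1}$ and $d$ about $P_k$ has length at least $0.99|d|L_k$.
\end{lemma}
\begin{proof}
Its image under $\Pi$ is a loop in $\Theta_k$ with the same winding numbers. The group $H_1(\Theta_k)$ is generated by $\Gamma_k$ and by the loop made of $S_k$ and one half of $\Gamma_k$. Their winding numbers about $P_{k-1}$ are $0$ and $\pm1$. So the image is homologous to $d\,\Gamma_k$, and it crosses each edge of $\Gamma_k$ at least $|d|$ times.
\end{proof}

Since $\Theta_k\subset\Gamma_{k-1}\cup\Sigma_k$ and $g_0$ is small,
\begin{equation}\label{nested}
U(\Gamma_k)\subset U(\Theta_k)\subset\{\psi_{\Gamma_{k-1}}=0\}\subset U(\Gamma_{k-1}),\qquad\psi_{\Theta_k}\leq\psi_{\Gamma_k}.
\end{equation}
Also $\mathrm{diam}\,U(\Gamma_k)\leq g_{k-1}$. Hence the sets $U(\Gamma_k)$ shrink to a single point $a$, and $a\neq P_0$.

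Let $p_k\geq10^4$ be a nondecreasing sequence. Set $\alpha_k=p_k\log(1/g_k)$, $\beta_k=100\alpha_k$, and
\begin{equation}\label{W}
W=e^{-2\beta_0}\psi_{\Gamma_0}+\sum_{k\geq1}\Big(e^{-2\alpha_k}\psi_{\Theta_k}+e^{-2\beta_k}\psi_{\Gamma_k}\Big).
\end{equation}
The $k$-th term has $C^p$ norm at most $C_pg_k^{2p_k-p}$. Thus $\|W\|_{C^2}\leq1$ for small $g_0$, and $W\in C^\infty$ if $p_k\to\infty$. By (\ref{nested}), $\{W=0\}=\{a\}$. For $k\geq2$ and $z\in U(\Gamma_{k-1})\setminus U(\Gamma_k)$ we have
\begin{equation}\label{lowerW}
|z-a|\leq g_{k-2},\qquad W(z)\geq e^{-2\beta_k}=g_{k-2}^{200Q^2p_k}.
\end{equation}
By (hb) we can let $p_k\to\infty$ so slowly that $g_{k-2}^{200Q^2p_k}\geq\omega(g_{k-2})$ for large $k$. This gives (\ref{omega}).

Let $W_k$ be the sum in (\ref{W}) up to the index $k$. We record that
\begin{equation}\label{tail}
\begin{split}
&0\leq W-W_k\leq3e^{-2\alpha_{k+1}},\\
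&W_k=e^{-2\alpha_k}\psi_{\Theta_k}+e^{-2\beta_k}\psi_{\Gamma_k}\quad\text{on }U(\Theta_k).
\end{split}
\end{equation}
Finally, $\alpha_{k+1}\geq Q\alpha_k=1000\beta_k$ and $Q>12^4$. So for any prescribed absolute constant $C$ we have
\begin{equation}\label{large}
\alpha_k\geq CL_k^4\quad\text{for all }k,
\end{equation}
once $g_0$ is small. Only finitely many absolute constants occur below, and $g_0$ is fixed accordingly.

\step{3}{Almost Minimizers and Good Discs}
For $l\geq1$ put $\rho_l=e^{2\beta_l}$ and $\rho_l'=\rho_l-\rho_l^{0.99}$. Let $\gamma^*:\R/2\pi\Z\to\Gamma_l$ be a smooth parametrization that crosses all edges in equal times and stops at the vertices. We can arrange that $|\dot\gamma^*|\leq CL_l$ and $|\ddot\gamma^*|\leq CL_l^2/g_l$. Define $u_l(re^{i\vartheta})=\gamma^*(\vartheta)$ for $r\geq\rho_l'$, and in $B_{\rho_l'}$ let $u_l$ minimize $J$ with these boundary values.

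Since $W$ is constant outside $(-2,2)^2$, by truncation we may take $u_l$ with values in $[-2,2]^2$. We have $|\Delta u_l|\leq C$ in $B_{\rho_l'}$, and the boundary values are bounded in $C^2$ with respect to arclength. The interior and boundary gradient estimates show that $u_l$ is $\Lambda$-Lipschitz on $\R^2$, with an absolute constant $\Lambda\geq1$.

If $v=u_l$ on $\partial B_{\rho_l}$, then $v(\rho_lx/\rho_l')$ is a competitor in $B_{\rho_l'}$, and its energy there is at most $J_{B_{\rho_l}}(v)$. By (\ref{tail}), the energy of $u_l$ in $B_{\rho_l}\setminus B_{\rho_l'}$ is at most $\epsilon_l=CL_l^2\rho_l^{-0.01}$. Hence, for every disc $B\subset\overline B_{\rho_l}$,
\begin{equation}\label{almost}
J_B(u_l)\leq J_B(v)+\epsilon_l\quad\text{if }v=u_l\text{ on }\partial B,
\end{equation}
where $\epsilon_l\leq1$ and $\epsilon_l\to0$.

In Steps 4--6 we fix $l$ and write $u=u_l$. For a closed disc $B$ of radius $\rho$ we call $t=\log\rho$ its {\it size}, and we put
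\[
\K(B)=\rho\int_{\partial B}\Big(\frac12|\partial_\tau u|^2+W(u)\Big)d\mathcal H^1,
\]
where $\partial_\tau$ is the tangential derivative. We say that $B\subset\overline B_{\rho_l}$ is {\it $k$-good} if
\begin{enumerate}
\item[(i)] $\frac32\beta_k\leq t\leq\alpha_{k+1}$;
\item[(ii)] $u(x)\in U(\Gamma_k)$ for all $x\in B$ with $\mathrm{dist}(x,\partial B)\leq e^{0.99t}$;
\item[(iii)] $\K(B)\leq\sqrt t$;
\item[(iv)] the winding number $d$ of $u|_{\partial B}$ about $P_k$ is not zero.
\end{enumerate}
The disc $\overline B_{\rho_l}$ is $l$-good; (iii) follows from (\ref{tail}) and (\ref{large}). We will show that it contains a $0$-good disc. In Steps 4--6, $B$ is a $k$-good disc with $k\geq1$, and $L=L_k$.

\step{4}{The Upper Bound}
\claim{1}
{\it We have $d^2L^2\leq C\sqrt t$ and}
\begin{equation}\label{upper}
J_B(u)\leq\frac{L^2}{4\pi}|d|\,(t-0.28\beta_k)+C\sqrt t.
\end{equation}
{\it In particular $J_B(u)\leq CLt^{5/4}\leq t^2$.}
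\begin{proof}
Let $B$ be centered at $0$. We construct a competitor $v$ for (\ref{almost}). By (i) and (\ref{tail}), $W-W_k$ contributes at most $3\pi$ to its energy, so we work with $W_k$. This function vanishes on $\Gamma_k$ and is at most $e^{-2\beta_k}$ on $\Theta_k$. Let $\gamma:\R/2\pi\Z\to\Gamma_k$ be the positively oriented parametrization with constant speed $L/2\pi$.

{\it One split vortex.} Consider a fixed abstract graph made of three arcs $e_1,e_2,e_3$ with common ends. The loop $e_1e_2^{-1}$ is homotopic to the product of $e_1e_3^{-1}$ and $e_3e_2^{-1}$. So there is a Lipschitz map from $\overline B_1\setminus(B_{1/4}(\frac12)\cup B_{1/4}(-\frac12))$ into the graph whose boundary values are these three loops. We choose it so that each arc is traversed at constant speed, $e_1$ and $e_2$ each take half of the outer circle, and $e_3$ takes one sixth of each inner circle. Now send $e_1,e_2,e_3$ at constant speed onto the two halves of $\Gamma_k$ and onto $S_k$. We obtain a $CL$-Lipschitz map $h_0$ into $\Theta_k$. It equals $\gamma(\vartheta)$ on the outer circle. On the inner circles it gives loops $\gamma^\pm(\vartheta)$ with $|\dot\gamma^\pm|\leq0.6L/2\pi$.

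Define $h$ on $B_{\rho/4}$ as follows. For $|x|\geq e^{\beta_k}$ let $h=\gamma(\vartheta)$. On $B_{e^{\beta_k}}$ minus the two holes let $h=h_0(e^{-\beta_k}x)$. In each hole, using polar coordinates about its center, let $h=\gamma^\pm(\vartheta)$ for $r\geq1$, and fill the unit disc with a cone over $\gamma^\pm$. Then $\int W_k(h)\leq C$, and $W_k(h)=0$ outside $B_{\rho/16}$. Moreover
\[
\frac12\int|\nabla h|^2\leq\frac{L^2}{4\pi}(t-\beta_k)+2\,\frac{(0.6L)^2}{4\pi}\beta_k+CL^2=\frac{L^2}{4\pi}(t-0.28\beta_k)+CL^2.
\]

{\it Degree $d$.} The function $f(x)=(x^{|d|}-\frac12)/(1-\frac12x^{|d|})$ is holomorphic and covers the unit disc $|d|$ times. Where $|f|\leq\frac14$ we have $|x|^{|d|}\geq\frac29$, hence $|f'|\geq\frac2{27}$. On $B_{\rho/4}$ put $v(x)=h(\frac\rho4f(4x/\rho))$, with $\bar x$ in place of $x$ if $d<0$. The Dirichlet energy of $v$ is $|d|$ times that of $h$, and $\int W_k(v)\leq C|d|$. On $\partial B_{\rho/4}$ we have $v=\gamma(\theta_1(\vartheta))$, where $\theta_1-d\vartheta$ is periodic and $|\dot\theta_1|\leq3|d|$.

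{\it The boundary values.} By (ii) and (iv) we can write $\Pi u(\rho e^{i\vartheta})=\gamma(\theta_0(\vartheta))$, where $\theta_0-d\vartheta$ is periodic and $|\theta_0(0)-\theta_1(0)|\leq2\pi$. By (iii), $L^2\int_0^{2\pi}\dot\theta_0^2\leq C\sqrt t$. This gives $d^2L^2\leq C\sqrt t$. On $B_{\rho/2}\setminus B_{\rho/4}$ let $v=\gamma(\theta)$, where $\theta$ interpolates linearly in $r$ between $\theta_1$ and $\theta_0$. Here $W_k(v)=0$ and the Dirichlet energy is at most $C\sqrt t$. On $B_\rho\setminus B_{\rho/2}$ interpolate linearly in $r$ between $\Pi u(\rho e^{i\vartheta})$ and $u(\rho e^{i\vartheta})$. By (\ref{psimono}) and (\ref{tail}), $W_k(v)\leq W(u(\rho e^{i\vartheta}))$ there, so this annulus costs at most $C(\K(B)+1)\leq C\sqrt t$.

Adding up and using $|d|L^2\leq C\sqrt t$, we get (\ref{upper}). The last assertion follows from $|d|L\leq Ct^{1/4}$ and (\ref{large}).
\end{proof}

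\step{5}{The Ball Construction}
Let $(G,\beta)$ be one of the pairs $(\Gamma_k,\beta_k)$, $(\Theta_k,\alpha_k)$, $(\Gamma_{k-1},\beta_{k-1})$, and put
\[
X(G)=\{x\in B:u(x)\notin U(G)\}.
\]
By (\ref{nested}) and (ii), $X(G)$ is at distance at least $e^{0.99t}$ from $\partial B$.

\claim{2}
{\it Let $\max\{\beta,\alpha_k/2,t/600\}\leq s\leq0.9t$. There is a finite family of closed discs of radius $3e^s$, centered in $X(G)$ and with total radius at most $e^{1.001s}$, such that each $B_{e^s}(x)$, $x\in X(G)$, lies in one of them.}
\begin{proof}
Let $x\in X(G)$, $\delta=g_k/400$ and $r_1=\delta/2\Lambda$. Then $W(z)\geq e^{-2\beta}$ for $|z-u(x)|\leq\delta$. Consider a radius of $B_{e^s}(x)$. If $|u-u(x)|\leq\delta$ along all of it, then $\int_0^{e^s}W(u)\,r\,dr\geq\frac12$. Otherwise $u$ varies by at least $\delta/2$ between $r=r_1$ and $r=e^s$, and
\[
\int_{r_1}^{e^s}|\partial_ru|^2r\,dr\geq\frac{\delta^2}{4\log(e^s/r_1)}\geq\frac{cg_k^2}s.
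\]
Hence $J_{B_{e^s}(x)}(u)\geq cg_k^2/s$. Note that $g_k^{-2}=e^{2\alpha_k/p_k}\leq e^{0.0004s}$ and $J_B(u)\leq t^2\leq Cs^2$. So a maximal $2e^s$-separated subset of $X(G)$ has at most $Cs^3e^{0.0004s}\leq\frac13e^{0.001s}$ points. We take these points as centers.
\end{proof}

We recall the growth procedure of \cite{j,sa}. Start from finitely many closed discs with total radius $r$. Whenever two discs meet, replace them by one disc that contains both and whose radius is the sum of their radii. When the discs are disjoint, dilate them about their centers at the rate $e^\tau$, and merge again whenever two of them touch. This gives families $\mathcal F_\tau$, $\tau\geq0$, of disjoint closed discs with total radius $e^\tau r$. Each initial disc lies in a disc of $\mathcal F_\tau$, and each disc of $\mathcal F_\tau$ contains an initial disc.

Suppose that each initial disc meets one of the sets $X(G)$, and that $e^Tr\leq e^{0.98t}$. Then all the discs stay in the interior of $B$ up to time $T$. The annuli swept out do not overlap, so polar coordinates give
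\begin{equation}\label{growth}
\int_0^T\sum_{B'\in\mathcal F_\tau}\K(B')\,d\tau\leq J_B(u).
\end{equation}

\step{6}{The Cascade}
\claim{3}
{\it If $t\geq3\beta_k$, then $B$ contains a $k$-good disc of size at most $0.51t$. If $t<3\beta_k$, then $B$ contains a $(k-1)$-good disc.}
\begin{proof}
Put $(j,s)=(k,t/2)$ in the first case and $(j,s)=(k-1,\alpha_k/2)$ in the second. Apply Claim 2 with $G=\Gamma_j$ and grow the discs for the time $T=0.004s$. By (\ref{growth}), Claim 1 and (\ref{large}), one of the families, call it $\mathcal F$, satisfies
\[
\sum_{B'\in\mathcal F}\K(B')\leq\frac{CLt^{5/4}}s\leq CLs^{1/4}\leq\sqrt s.
\]
Each $B'\in\mathcal F$ has size $t'\in[s,1.005s]$. Its boundary is at distance at least $e^s>e^{0.99t'}$ from $X(\Gamma_j)$. So $B'$ satisfies (i), (ii) and (iii) with $j$ in place of $k$. All points of $B$ where $u=P_j$ lie in the interiors of these discs.

In the first case, the winding numbers about $P_k$ of the discs of $\mathcal F$ add up to $d\neq0$. Hence one of them is $k$-good.

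In the second case, suppose that no disc of $\mathcal F$ is $(k-1)$-good. Then all of them have winding number $0$ about $P_{k-1}$. Add to $\mathcal F$ the discs given by Claim 2 for $G=\Theta_k$ and $s=\alpha_k$. The total radius is at most $e^{2\alpha_k}$. Grow this larger family for the time
\[
T=0.98t-2\alpha_k=0.98t-0.02\beta_k.
\]
Let $B_i'$ be the discs present at any given time. Their interiors cover $X(\Theta_k)$, so $u(\partial B_i')\subset U(\Theta_k)$. Each disc of $\mathcal F$ lies in one of them, so $u|_{\partial B_i'}$ has winding number $0$ about $P_{k-1}$. The winding numbers $d_i$ about $P_k$ add up to $d$. By the Cauchy-Schwarz inequality and Lemma \ref{length},
\[
\sum_i\K(B_i')\geq\sum_i\frac{(0.99|d_i|L)^2}{4\pi}\geq0.98\frac{L^2}{4\pi}|d|.
\]
Since $t<3\beta_k$, (\ref{growth}) gives
\[
J_B(u)\geq0.98\frac{L^2}{4\pi}|d|\,(0.98t-0.02\beta_k)\geq\frac{L^2}{4\pi}|d|\,(t-0.14\beta_k).
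\]
Together with (\ref{upper}) this implies $\beta_k\leq C\sqrt{\beta_k}$, contrary to (\ref{large}).
\end{proof}

\step{7}{Conclusion}
Starting from $\overline B_{\rho_l}$, finitely many applications of Claim 3 produce a $0$-good disc. By (iv), $u_l(x_l)=P_0$ for some point $x_l$. Outside $B_{\rho_l'}$ the map $u_l$ takes values in $\Gamma_l$, so $\mathrm{dist}(x_l,\partial B_{\rho_l})\geq\rho_l^{0.99}\to\infty$. The maps $v_l=u_l(x_l+\cdot)$ are uniformly bounded and $\Lambda$-Lipschitz. A subsequence converges locally uniformly to a map $u:\R^2\to\R^2$ with $u(0)=P_0\neq a$.

It remains to check that $u$ is minimal. Let $\varphi\in W^{1,2}_0(B_R;\R^2)$ and $0<\delta<1$. Take a Lipschitz cut-off $\zeta$ that equals $1$ on $B_R$ and $0$ outside $B_{R+\delta}$. Apply (\ref{almost}) in $B_{R+\delta}$ with the competitor $\zeta(u+\varphi)+(1-\zeta)v_l$. By lower semicontinuity and uniform convergence,
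\[
J_{B_R}(u)\leq\liminf_{l\to\infty}J_{B_R}(v_l)\leq J_{B_R}(u+\varphi)+C(R+1)\delta.
\]
Letting $\delta\to0$ completes the proof of Theorem B.\qed

\medskip\noindent
\underline{Note}: Steps 3--7 do not use $p_k\to\infty$. If we take $p_k\equiv p\geq10^4$, then $W\in C^p$, and (\ref{lowerW}) gives $W(z)\geq|z-a|^{200Q^2p}$ near $a$. So the density estimate can fail at a well of finite order of a $C^p$ potential, for any finite $p$. Some relation between smoothness and order, as in condition (c), is therefore necessary.

\subsection{The Proof of Theorem \ref{sharp}}
If $\omega$ is flat, Theorem B gives a counterexample. If it is not, there are an integer $k\geq2$ and radii $r_i\to0$ with $\omega(r_i)\geq r_i^k$. Let $P$ be the Taylor polynomial of $W$ of degree $k$ at $a$. The set
\[
\Big\{r>0:\min_{|z-a|=r}P(z)\geq\tfrac12r^k\Big\}
\]
is semialgebraic and contains $r_i$ for large $i$. Hence it contains an interval $(0,r_*)$. It follows that $W(z)\geq\frac14|z-a|^k$ near $a$, and case (c) of Theorem A applies.\qed

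\end{document}
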